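\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage[algoruled, vlined, linesnumbered]{algorithm2e}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{On the Hardness of Rewarding Sophisticated Agents\\ in Time-Inconsistent Planning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A person who knows that she is present biased plans around her own future lapses.
Such a person is called sophisticated.
Kleinberg, Oren and Raghavan~\cite{KOR} model her as an agent in a task graph with $n$ nodes who overweights present costs by a factor of $b>1$.
They determine the least reward that motivates her up to a factor of $b$, but leave the complexity of computing it open.
We settle this problem.
For every fixed $b>1$, the least reward is NP-hard to approximate within any constant ratio less than $b$.
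If $b$ is part of the input, we give an $O(n/\log n)$-approximation and a matching hardness result.
For agents who are aware of their bias but underestimate it, the best possible ratio is $2^{\Theta(n)}$ unless ${\rm P}={\rm NP}$.
Our main tool resembles the fence of penalty fees that Albers and Kraft~\cite{AK2} use to keep a naive agent on a path.
We show that in front of a self-aware agent such fences can evaluate Boolean circuits and amplify the result.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many people know their own weaknesses.
They keep no sweets at home, leave the credit card in a drawer and turn down projects they expect to put off.
These people still give too much weight to the present, but they foresee that they will do so again tomorrow.
Behavioral economics calls them {\em sophisticated}, as opposed to {\em naive} people, who expect to act without bias in the future~\cite{OR}.
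In between are {\em partially naive} people, who know of their bias but underestimate it~\cite{OR2}.

Self-awareness changes the way a person responds to money.
Suppose that an editor offers Nora a fee for a book review.
Nora has to read the book on Monday, at an effort of $4$.
She can write the review on Tuesday for another $4$.
Alternatively, she can rest on Tuesday and write on Wednesday, when her memory has faded and the effort is $7$.
Each day she counts that day's effort twice, and she knows this about herself.

If the fee is $12$, Nora reasons as follows.
On Wednesday the review would feel like an effort of $14$, so she would drop it.
Knowing this, she will write on Tuesday.
On Monday the job therefore feels like $2\cdot4+4=12$, and she accepts.
Now let the fee be $14$.
Writing on Wednesday becomes credible, and since $7<2\cdot 4$, she will rest on Tuesday.
On Monday the job feels like $2\cdot4+7=15$, and she declines the better offer.
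How can the editor find the least fee that Nora accepts?

\subparagraph*{Previous Work}
Kleinberg and Oren~\cite{KO} introduced task graphs as a general model of present biased planning.
For naive agents, the design of incentives in this model is well studied.
The least motivating reward of a given graph is easy to compute.
If the designer may also delete edges, the problem becomes NP-hard~\cite{AK,TTWXX} and its best approximation ratio is $\Theta(\sqrt n)$~\cite{AK}.
Albers and Kraft~\cite{AK2} replace deletions by penalty fees and obtain a $2$-approximation.
Later work treats uncertain biases~\cite{AK3} and parameterized algorithms~\cite{BDIS,FS}.

Kleinberg, Oren and Raghavan~\cite{KOR} extend the model to sophisticated and partially naive agents.
They show that the response of a sophisticated agent to a given reward can be computed in linear time.
They also discovered the effect seen in Nora's scenario, which is patterned on their work, and prove that the motivating rewards can form exponentially many disjoint intervals.
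This rules out binary search.
The least motivating reward lies between the cost of a cheapest path and $b$ times that cost~\cite{KOR,KOR2}, which gives a $b$-approximation.
Their work leaves open whether it can be computed efficiently.
We know of no better algorithm and of no hardness result for this problem.
The closest result concerns agents with an additional sunk-cost bias, whose response to a given reward is already NP-hard to compute~\cite{KOR2}.
That hardness disappears with the second bias.

\subparagraph*{Our Contribution}
We consider an agent with bias $b$ who believes her future bias to be $a$.
For all fixed rational $a,b\ge1$ we determine the best ratio within which the least motivating reward can be approximated in polynomial time, assuming ${\rm P}\ne{\rm NP}$.
\begin{center}
\begin{tabular}{lll}
agent & belief & best ratio\\ \hline
naive & $a=1$ & $1$\\
partially naive & $1<a<b$ & $2^{\Theta(n)}$\\
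sophisticated & $a=b$ & $b$\\
pessimistic & $a>b$ & $a$
\end{tabular}
\end{center}
The first row is folklore and the third is our main result.
For sophisticated agents whose bias is part of the input, we show that the best ratio in terms of $n$ is $\Theta(n/\log n)$.

Our reductions use fences that resemble those of the algorithm {\sc PathAndFence} of Albers and Kraft~\cite{AK2}.
This algorithm runs backwards along a path and prices the edges that leave it so that they lose against the path by a tiny margin.
For a self-aware agent, that margin depends on what she expects of herself later on.
A slight change in this expectation can open the fence.
We use this in three ways.
A fence around a single node is a logic gate.
A long fence can be built so that one opening causes the next.
Finally, a fence priced for a bias between $a$ and $b$ holds in the agent's plans but not on her actual walk.

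Section~\ref{sec:rvp} collects basic upper bounds and contrasts plain rewards with penalty fees.
Section~\ref{sec:mr} shows how a task graph can evaluate a circuit on the binary digits of the reward and derives NP-completeness.
Section~\ref{sec:apx} proves the tight approximation bounds.

\section{The Formal Framework}
\label{sec:model}

A {\em task graph} is a directed acyclic graph $G=(V,E)$ with $n$ nodes, a start $s$, a target $t$ and non-negative rational edge costs $c(e)$ encoded in binary.
We assume that $t$ can be reached from every node and write $d(v)$ for the cost of a cheapest path from $v$ to $t$.
An edge of cost $0$ is {\em free}.
A reward $r\ge0$ is placed at $t$.
The agent has a {\em present bias} $b\ge1$ and a {\em believed bias} $a\ge1$.
Both are rational and, unless stated otherwise, fixed.
The parameter $\beta$ of~\cite{AK2,KO} corresponds to $1/b$.

The agent's {\em forecast} $f_r(v)$ is the cost she expects to pay from $v$ onwards.
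It is defined in reverse topological order, starting with $f_r(t)=0$.
The {\em anticipated cost} of an edge is
\[\alpha_r(v,w)=a\,c(v,w)+f_r(w).\]
If all edges out of $v\neq t$ have an anticipated cost greater than $r$, she expects to give up at $v$.
In this case $v$ is {\em dead} and $f_r(v)=\infty$.
Otherwise $f_r(v)=c(v,w)+f_r(w)$ for an edge $(v,w)$ of least anticipated cost.
Nodes that are not dead are {\em alive}, and the selected edges form a {\em forecast path} from each of them to $t$.
Note that $d(v)\le f_r(v)\le r$ if $v$ is alive.

Her actual walk starts at $s$ and is governed by the {\em perceived cost}
\[\eta_r(v,w)=b\,c(v,w)+f_r(w).\]
At $v\ne t$ she takes an edge of least perceived cost if this cost is at most $r$, and quits otherwise.
Ties are resolved by a fixed order of the edges.
None of our results depends on this order.
The reward $r$ is {\em motivating} if she reaches $t$.
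For $a=b$ this is the reward model of~\cite{KOR}, and $r$ is motivating exactly if $s$ is alive.
For $a\ne b$ we have combined that model with the partially naive agents of the same paper.

Let $N$ be the product of the denominators of $a$, $b$ and all edge costs.
Every finite number that is compared with $r$ above is a multiple of $1/N$.
Rounding $r$ down to such a multiple therefore changes neither the forecasts nor the walk.
As all sufficiently large rewards are motivating, there is a least motivating reward $r^*$.
For $a=1$ it is easy to find.
In that case $f_r(v)=d(v)$ whenever $d(v)\le r$, so the agent follows a path that is independent of $r$ until she quits.
Hence $r^*$ is the maximum of $b\,c(v,w)+d(w)$ along this path.

In Nora's scenario we have $a=b=2$.
The edges $(s,v)$ and $(v,t)$ cost $4$, the edge $(v,w)$ is free and $(w,t)$ costs $7$.
Node $w$ is alive exactly if $r\ge14$.
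Thus $f_r(v)=4$ for $8\le r<14$ and $f_r(v)=7$ for $r\ge14$.
The motivating rewards are $[12,14)\cup[15,\infty)$.

\section{Reward versus Penalty}
\label{sec:rvp}

We first record what a designer can achieve with a cheapest path computation.
For sophisticated agents, these bounds are due to Kleinberg, Oren and Raghavan~\cite{KOR,KOR2}.

\begin{proposition}\label{prop:basic}
Every task graph satisfies $r^*\ge d(s)$ and the following statements.
\begin{enumerate}
\item[(a)] If $r\ge a\,d(v)$, then $v$ is alive and $f_r(v)\le a\,d(v)$.
\item[(b)] If $a\ge b$ and $s$ is alive, then $r$ is motivating. In particular, $a\,d(s)$ is motivating if $a\ge b$.
\item[(c)] If $a\le b$, then $b^{n-1}d(s)$ is motivating.
\end{enumerate}
\end{proposition}

\begin{proof}
All edges out of $s$ have a perceived cost of at least $d(s)$, so $r^*\ge d(s)$.

We prove (a) in reverse topological order.
Let $(v,w)$ be the first edge of a cheapest path from $v$ to $t$.
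By induction, $\alpha_r(v,w)\le a\,c(v,w)+a\,d(w)=a\,d(v)\le r$.
Hence $v$ is alive, and $f_r(v)$ is at most the least anticipated cost at $v$.

For (b), note that $\eta_r\le\alpha_r$.
The agent therefore never quits at a node that is alive.
She also never moves to a dead node.

For (c), let $r=b^{n-1}d(s)$.
Suppose that after $k\le n-2$ steps she is at $v\ne t$ and $d(v)\le b^kd(s)$.
By (a), the first edge of a cheapest path from $v$ has a perceived cost of at most $b\,d(v)\le r$.
So she moves on, and her next node $w$ satisfies $d(w)\le f_r(w)\le b\,d(v)\le b^{k+1}d(s)$.
The claim follows by induction.
\end{proof}

A designer who may charge penalty fees can do much better than the ratios $a$ and $b^{n-1}$.
Following~\cite{AK2}, a {\em cost configuration} adds a non-negative fee to the cost of each edge.
Let $\tilde r$ be the infimum of the rewards that are motivating under some cost configuration.
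The next theorem is a direct adaptation of known algorithms and serves as a point of comparison.
Its proof is in the Appendix.

\begin{theorem}\label{th:pen}
If $a\le b$, a cost configuration and a motivating reward of at most $\min\{2a,b/a\}\cdot\tilde r$ can be computed in polynomial time.
\end{theorem}

With fees, the problem can thus be solved exactly for sophisticated agents and within a ratio of $\sqrt{2b}$ for partially naive agents.
We will see that without fees the crude bounds of Proposition~\ref{prop:basic} are essentially the best possible.

\section{Computing Motivating Rewards}
\label{sec:mr}

In the reductions for naive agents~\cite{AK,AK2,TTWXX}, the designer makes many separate decisions about edges or nodes.
Our designer chooses only one number.
This number has to encode a truth assignment, and the agent's forecasts have to check it.
The next proposition shows that this is possible for every $a>1$.

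\begin{proposition}\label{prop:eval}
Let $a>1$.
Given a Boolean circuit $\varphi$ with $m$ inputs and a rational $\mu\in(0,1)$, we can construct in polynomial time a graph $H$ with target $t$, a node $z$, and numbers $0<p<q\le\min\{\mu,ap\}$ with the following properties.
There is a map $\tau:[1,\infty)\to\{0,1\}^m$ such that:
\begin{enumerate}
\item[(a)] For all $r\ge1$, we have $f_r(z)=p$ if $\tau(r)$ satisfies $\varphi$ and $f_r(z)=q$ otherwise.
\item[(b)] Every assignment equals $\tau(r)$ for some $r\in[1,1+\Delta/2]$, where $\Delta=q-p$.
\item[(c)] Every path from $z$ to $t$ costs at least $p$.
\end{enumerate}
The graph has $O(|\varphi|+\log(1/\mu))$ nodes.
The bounds on time and size also hold if $a\ge2$ is part of the input.
\end{proposition}

\begin{proof}
The graph has three stages.
The first reads the digits of $r$, the second evaluates $\varphi$ and the third scales the result down.
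The numbers $p$ and $q$ arise in the third stage.
They depend only on $a$ and $\mu$, so we may use $\Delta$ from the start.
Throughout the proof let $r\ge1$.
Define $\kappa=(1-1/a)/(a+1/2)$, so that
\begin{equation}\label{eq:kappa}
a\kappa+1/a=1-\kappa/2 .
\end{equation}

{\em Reading the reward.}
This stage is a chain of choices like Nora's.
It is close in spirit to the graphs with exponentially many intervals in~\cite{KOR}, and its costs perturb the geometric path of constant perceived cost in~\cite{AK2}.
Let $L_0=1-1/a-\kappa>0$ and $\gamma=\min\{\Delta/2,\,(1-1/a)^mL_0/a\}$.
For $1\le i\le m$ set
\[g_i=2^{-i}\gamma,\qquad h_i=(L_{i-1}+g_i)/a,\qquad L_i=(a-1)h_i=L_{i-1}-h_i+g_i .\]
Since $L_i\ge(1-1/a)L_{i-1}$, we have $L_i\ge a\gamma$ for $0\le i\le m$.
It follows that $h_i>g_i$ and $(a-1)h_i>ag_i$.
The latter inequality is equivalent to
\begin{equation}\label{eq:tempt}
h_i<a(h_i-g_i).
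\end{equation}

A node $v_0$ leads to $t$ along two edges, the first of cost $\kappa$ and the second of cost $1/a$.
By~\eqref{eq:kappa} it is alive, and $f_r(v_0)=1-L_0$.
For $1\le i\le m$ we add nodes $v_i$ and $w_i$, an edge $(v_i,v_{i-1})$ of cost $h_i-g_i$, a free edge $(v_i,w_i)$ and an edge $(w_i,v_{i-1})$ of cost $h_i$.

We define $\tau(r)=(\tau_1,\ldots,\tau_m)$ greedily.
Starting with $\sigma_0=0$, let $\tau_i=1$ exactly if $r\ge1+\sigma_{i-1}+g_i$, and let $\sigma_i=\sigma_{i-1}+\tau_ig_i$.
Note that $1+\sigma_i\le r$ and $\sigma_i<\gamma$.
Any assignment $x$ is obtained for $r=1+\sum_ix_ig_i$, which proves (b).

We claim that $w_i$ is alive exactly if $\tau_i=1$, and that $f_r(v_i)=1-L_i+\sigma_i$.
If the formula holds for $v_{i-1}$, then
\[\alpha_r(w_i,v_{i-1})=1+\sigma_{i-1}+g_i,\qquad \alpha_r(v_i,v_{i-1})=1+\sigma_{i-1}-(a-1)g_i\le r .\]
The first equation proves the claim about $w_i$, and the second shows that $v_i$ is alive.
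By~\eqref{eq:tempt}, the forecast path of $v_i$ visits $w_i$ whenever $w_i$ is alive.
In both cases $f_r(v_i)=f_r(v_{i-1})+h_i-g_i+\tau_ig_i=1-L_i+\sigma_i$, which completes the induction.
As $\sigma_i<L_i\le L_0$, we conclude that
\begin{equation}\label{eq:bit}
f_r(w_i)=\infty\ \text{ if }\tau_i=0,\qquad 1/a+\kappa\le f_r(w_i)<1\ \text{ if }\tau_i=1 .
\end{equation}

{\em Evaluating the circuit.}
All nodes of this stage are called {\em gates}.
Each gate has an edge of cost $1/a$ to $t$.
The anticipated cost of this edge is $1$, so gates are always alive.
A gate is {\em true} if its forecast is $1/a$ and {\em false} if its forecast is at least $1/a+\kappa$.
For each $i$ we create a gate with a free edge to $w_i$.
By~\eqref{eq:bit} it is true if $\tau_i=0$ and false otherwise.

Any further gate has edges of cost $\kappa$ to some earlier gates, its inputs.
These edges form a fence whose price $\kappa$ is set near the point of indifference.
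By~\eqref{eq:kappa}, an edge to a false input has an anticipated cost of at least $1+\kappa/2$, whereas an edge to a true input has an anticipated cost of $1-\kappa/2$.
Consequently, the forecast of the gate is $1/a$ if all inputs are false and exactly $1/a+\kappa$ otherwise.
In other words, the gate computes NOR.
With $O(|\varphi|)$ such gates we obtain a NOR gate $z_0$ whose forecast is $p_0=1/a$ if $\tau(r)$ satisfies $\varphi$ and $q_0=1/a+\kappa$ otherwise.

{\em Scaling down.}
Suppose that the forecast of $z_j$ is always $p_j$ or $q_j$, where $p_j<q_j\le ap_j\le1$.
This holds for $j=0$.
We add a node $z_{j+1}$ with a free edge to $z_j$ and an edge of cost $p_{j+1}=(p_j+q_j)/(2a)$ to $t$.
The anticipated cost of the latter lies strictly between $p_j$ and $q_j$.
Hence the forecast of $z_{j+1}$ is $q_{j+1}=p_j$ if $f_r(z_j)=p_j$, and it is $p_{j+1}$ if $f_r(z_j)=q_j$.
Moreover,
\[\frac{p_j}{a}<p_{j+1}\le\frac{1+a}{2a}\,p_j .\]
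The assumption thus carries over to $z_{j+1}$, and the values decrease geometrically.
Each step swaps the low and the high outcome.
We therefore choose the first even $j$ with $q_j\le\mu$ and set $z=z_j$, $p=p_j$ and $q=q_j$.
This proves (a).
Property (c) holds because every edge into $t$ costs at least $p$.
Finally, $j=O(1+\log(1/\mu))$ for fixed $a$ and uniformly for $a\ge2$, and all numbers have polynomial length.
\end{proof}

We can now classify the decision problem MOTIVATING REWARD.

\begin{definition}[MR]
Given a task graph $G$ and a budget $B$, decide whether some reward $r\le B$ is motivating.
\end{definition}

\begin{theorem}\label{th:np}
MR is NP-complete for all $a>1$ and $b\ge1$.
\end{theorem}

\begin{proof}
By Section~\ref{sec:model}, a motivating multiple of $1/N$ that is at most $B$ serves as a certificate.
Thus MR is in NP.

For hardness, assume that $a\ge b$ and apply Proposition~\ref{prop:eval} to a $3$-SAT formula $\varphi$ and $\mu=1/2$.
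Add a free edge $(s,s')$ and an edge $(s',z)$ of cost $(1-p)/a$, and let $B=1+\Delta/2$.
By Proposition~\ref{prop:basic}(b), a reward $r$ is motivating exactly if $s'$ is alive, that is, if $1-p+f_r(z)\le r$.
This fails for $r<1$ because $f_r(z)\ge p$.
For $1\le r\le B$ it holds exactly if $\tau(r)$ satisfies $\varphi$, and every assignment occurs in this range.
The case $a<b$ follows from the reduction in Theorem~\ref{th:partial} below with $B=2$.
\end{proof}

\section{Approximating Motivating Rewards}
\label{sec:apx}

We turn to the optimization version of the problem.

\begin{definition}[MR-OPT]
Given a task graph $G$, determine the least motivating reward $r^*$.
\end{definition}

Our algorithms return a motivating reward, while our lower bounds apply even to estimating the value of $r^*$.
For $a\ge b$ and integer costs, MR-OPT can be solved in pseudo-polynomial time by testing all multiples of $1/N$ up to $a\,d(s)$.
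One might therefore expect that rounding the costs gives an approximation scheme.
The next theorem shows that it does not.
The proof places a fence in front of $z$ that holds if $f_r(z)=p$ and collapses if $f_r(z)=q$, no matter how close these two numbers are.

\begin{theorem}\label{th:main}
Let $a\ge b$ and $a>1$.
MR-OPT admits an $a$-approximation and is NP-hard to approximate within any constant ratio less than $a$.
In particular, the threshold for sophisticated agents is exactly $b$.
\end{theorem}

\begin{proof}
The upper bound follows from Proposition~\ref{prop:basic}.
For the lower bound, let $\varphi$ be a $3$-SAT formula, let $K$ be a positive integer and set $\varepsilon=1/(K+a^2+1)$.
We construct a task graph $G_K$ with two properties:
\begin{enumerate}
\item[(a)] If $\varphi$ is satisfiable, some reward in $[1,1+\varepsilon]$ is motivating.
\item[(b)] If $\varphi$ is unsatisfiable, every motivating reward is at least $(aK-1)\varepsilon$.
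\end{enumerate}
The ratio between these bounds is $(aK-1)/(K+a^2+2)$.
It tends to $a$ as $K$ grows, which proves the theorem.

Apply Proposition~\ref{prop:eval} to $\varphi$ and $\mu=\varepsilon/K$, and let $\delta=a\varepsilon-\Delta/2$.
Since $\Delta\le(a-1)p\le(a-1)\varepsilon$, we have $\delta\ge\varepsilon$.
We extend $H$ as shown in Figure~\ref{fig:fence}.
The {\em cheap path} $u_K,\ldots,u_1,u_0=z$ has edges of cost $\varepsilon$.
The {\em expensive path} $y_K,\ldots,y_0$ has edges of cost $\delta$ and is followed by an edge $(y_0,t)$ of cost $q$.
For $1\le k\le K$ there is a free {\em exit} $(u_k,y_k)$.
Unlike in {\sc PathAndFence}, the price of an exit is paid after it is taken, so the bias does not inflate it.
Finally, we add a free edge $(s,s')$ and an edge $(s',u_K)$ of cost
\begin{equation}\label{eq:top}
c(s',u_K)=\frac{1-p-K\varepsilon}{a}\ \ge\ \frac{1-(K+1)\varepsilon}{a}=a\varepsilon\ \ge\ \delta .
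\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[nst/.style={draw,circle,fill=black,minimum size=4pt,inner sep=0pt}, est/.style={draw,>=latex,->}]
\node[nst] (s) at (0,0) [label=below:{$s$}] {};
\node[nst] (s1) at (1.2,0) [label=below:{$s'$}] {};
\node[nst] (uK) at (3.2,0) [label=below:{$u_K$}] {};
\node (ud) at (4.8,0) {$\cdots$};
\node[nst] (u2) at (6.4,0) [label=below:{$u_2$}] {};
\node[nst] (u1) at (7.9,0) [label=below:{$u_1$}] {};
\node[nst] (z) at (9.4,0) [label=below:{$z$}] {};
\node[nst] (t) at (11.4,0) [label=below:{$t$}] {};
\node[nst] (yK) at (3.2,1.3) [label=above:{$y_K$}] {};
\node (yd) at (4.8,1.3) {$\cdots$};
\node[nst] (y2) at (6.4,1.3) [label=above:{$y_2$}] {};
\node[nst] (y1) at (7.9,1.3) [label=above:{$y_1$}] {};
\node[nst] (y0) at (9.4,1.3) [label=above:{$y_0$}] {};
\path (s) edge[est] node[above] {$0$} (s1)
(s1) edge[est] node[above] {$\frac{1-p-K\varepsilon}{a}$} (uK)
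(uK) edge[est] node[below] {$\varepsilon$} (ud)
(ud) edge[est] node[below] {$\varepsilon$} (u2)
(u2) edge[est] node[below] {$\varepsilon$} (u1)
(u1) edge[est] node[below] {$\varepsilon$} (z)
(z) edge[est,dashed] node[below] {$H$} (t)
(yK) edge[est] node[above] {$\delta$} (yd)
(yd) edge[est] node[above] {$\delta$} (y2)
(y2) edge[est] node[above] {$\delta$} (y1)
(y1) edge[est] node[above] {$\delta$} (y0)
(y0) edge[est] node[above right] {$q$} (t)
(uK) edge[est] node[right] {$0$} (yK)
(u2) edge[est] node[right] {$0$} (y2)
(u1) edge[est] node[right] {$0$} (y1);
\end{tikzpicture}
\caption{The graph $G_K$. The forecast at $z$ decides whether the exits are taken.}\label{fig:fence}
\end{figure}

As before, $r$ is motivating exactly if $s'$ is alive.
Every path from $u_K$ to $t$ costs at least $p+K\varepsilon$.
Hence $\alpha_r(s',u_K)\ge1$, and no reward below $1$ is motivating.
From now on let $r\ge1$.
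Then $y_0$ is alive because $aq<1$.
Let $j\le K$ be the largest index for which $y_j$ is alive.
We have $f_r(y_k)=q+k\delta$ for $k\le j$ and $f_r(y_k)=\infty$ for $k>j$.

To prove (a), choose $r\in[1,1+\Delta/2]$ such that $f_r(z)=p$.
We show by induction that $f_r(u_k)=p+k\varepsilon$.
If this holds for $k-1$, then $\alpha_r(u_k,u_{k-1})=a\varepsilon+p+(k-1)\varepsilon\le(a+K)\varepsilon<1$, so $u_k$ is alive.
Furthermore,
\[\alpha_r(u_k,u_{k-1})\le\delta+\Delta/2+p+(k-1)\delta<q+k\delta\le\alpha_r(u_k,y_k).\]
The exit is rejected, which completes the induction.
We obtain $\alpha_r(s',u_K)=1\le r$, and $r$ is motivating.

To prove (b), note that now $f_r(z)=q$ for every $r\ge1$.
We show by induction that $f_r(u_k)=q+k\delta$ for $k\le j$.
If this holds for $k-1$, then
\[\alpha_r(u_k,u_{k-1})=q+k\delta+\Delta/2>q+k\delta=\alpha_r(u_k,y_k).\]
The right-hand side is at most $r$ because $y_k$ is alive.
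So the exit is selected, which completes the induction.
The exits with $k>j$ lead to dead nodes, and therefore $f_r(u_K)\ge q+j\delta$.
Suppose that $j<K$.
As $y_{j+1}$ is dead, we have $a\delta+q+j\delta>r$.
By~\eqref{eq:top} this implies $\alpha_r(s',u_K)>r$, so $r$ is not motivating.
A motivating reward must thus keep $y_K$ alive.
Since $K\Delta\le\varepsilon$, this requires $r\ge K\delta\ge(aK-1)\varepsilon$.
\end{proof}

A partially naive agent may depart from her own forecast path.
This allows a much larger gap.

\begin{theorem}\label{th:partial}
Let $1<a<b$.
MR-OPT admits a $b^{n-1}$-approximation and is NP-hard to approximate within a ratio of $2^{\xi n}$ for some constant $\xi=\xi(a,b)>0$.
\end{theorem}

\begin{proof}
Again, Proposition~\ref{prop:basic} gives the upper bound.
For the lower bound let $\nu=(a+b)/2$ and $\lambda=\min\{a,b/a\}>1$.
Given a $3$-SAT formula $\varphi$, apply Proposition~\ref{prop:eval} to its negation and $\mu=(1-a/\nu)/(2b)$.
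For $r\ge1$ we thus have $f_r(z)=q$ if $\tau(r)$ satisfies $\varphi$ and $f_r(z)=p$ otherwise.
Let $K$ be the number of nodes of $H$, and set
\[F_0=1/b-(p+q)/2>1/(2b),\qquad F_k=\lambda^kF_0 .\]
We add a {\em trap} $u_0,\ldots,u_K$ whose edges $(u_k,u_{k+1})$ cost $F_k-F_{k+1}/\nu>0$.
Each $u_k$ has an {\em exit} of cost $F_k$, which leads to $z$ for $k=0$ and to $t$ otherwise.
The start $s$ has free edges to $u_0$ and to a node $y$, and $(y,t)$ costs $1/b$.

The edges of the trap are priced so that an agent with bias $\nu$ would be indifferent.
More precisely, every number $x$ satisfies
\begin{equation}\label{eq:trap}
x\,c(u_k,u_{k+1})+F_{k+1}=xF_k+(1-x/\nu)F_{k+1}.
\end{equation}
For $x=a$ this exceeds $aF_k$.
By backward induction, a node $u_k$ with $k\ge1$ is therefore alive exactly if $aF_k\le r$, and in this case $f_r(u_k)=F_k$.

Although the agent expects to take these exits, she never takes the exit of a node $u_k$ with $0\le k<K$.
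Doing so would require $r\ge bF_k\ge aF_{k+1}$.
But then $u_{k+1}$ is alive, and~\eqref{eq:trap} with $x=b$ shows that $\eta_r(u_k,u_{k+1})<bF_k$.
Once she has entered the trap, she can thus reach $t$ only via $u_K$.
This requires $r\ge bF_K>\lambda^K/2$.

It remains to study her choice at $s$.
If $r<1$, she would quit at $y$, so the trap is her only way to $t$.
If $r\ge1$, then $f_r(y)=1/b$.
By choice of $\mu$ we have $aF_0+q\le a/b+\mu\le1$ and $q<(1-a/\nu)F_1$.
Together with~\eqref{eq:trap}, this shows that $u_0$ is alive and that its forecast path starts with the exit.
Hence $f_r(u_0)=F_0+f_r(z)$.
This equals $1/b+\Delta/2$ if $\tau(r)$ satisfies $\varphi$ and $1/b-\Delta/2$ otherwise.
In the first case she walks to $t$ via $y$.
In the second case she enters the trap.

We conclude that $r^*\le2$ if $\varphi$ is satisfiable and $r^*>\lambda^K/2$ if it is not.
The graph has $n=2K+3$ nodes and polynomial encoding length.
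As we may assume that $K$ is large, the theorem follows.
\end{proof}

Finally, we return to sophisticated agents and let $a=b>1$ be part of the input.
If $b$ is large compared to $n$, the ratio of $b$ can be improved.
Like the $2$-approximation in~\cite{AK2}, Algorithm~\ref{alg:mm} takes its lower bound from a minmax path.

\begin{algorithm}[h]
\caption{\sc MinMaxReward}\label{alg:mm}
\KwIn{Task graph $G$, bias $a=b>1$}
\KwOut{Motivating reward}
$P\gets$ path from $s$ to $t$ that minimizes the maximum edge cost\;
$\varrho\gets\max\{c(e)\mid e\in P\}$\;
\Return $\min\{b\,d(s),\ b\varrho\,(1-1/b)^{-n}\}$\;
\end{algorithm}

\begin{theorem}\label{th:input}
Let $a=b>1$ be part of the input.
{\sc MinMaxReward} has an approximation ratio of at most $\min\{b,e^{n/(b-1)}\}\le1+2n/\ln n$.
Conversely, MR-OPT is NP-hard to approximate within a ratio of $\xi n/\ln n$ for some constant $\xi>0$.
\end{theorem}

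\begin{proof}
We know that $b\,d(s)$ is motivating and at most $br^*$.
Consider the second candidate $r=b\varrho(1-1/b)^{-n}$, and call $r-f_r(v)$ the {\em slack} of $v$.
An edge $(v,w)$ of a forecast path satisfies $b\,c(v,w)\le r-f_r(w)$.
The slack of $v$ is therefore at least $1-1/b$ times the slack of $w$.
Since $t$ has slack $r$, every node that is alive has a slack of at least $b\varrho$.
Consequently, an edge of $P$ into such a node has an anticipated cost of at most $r$.
Going backwards along $P$, we find that $s$ is alive and $r$ is motivating.

Every path from $s$ to $t$ has an edge of cost at least $\varrho$, so $r^*\ge b\varrho$.
Hence $r\le(1+1/(b-1))^nr^*\le e^{n/(b-1)}r^*$.
If $b>1+2n/\ln n$, then $e^{n/(b-1)}\le\sqrt n\le2n/\ln n$.
This proves the upper bound.
The lower bound appends to $G_K$ a chain of $O(b\log b)$ nodes that absorbs all but a constant amount of the reward.
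The details are in the Appendix.
\end{proof}

\section{Conclusion}
\label{sec:conc}

We have determined how well the least motivating reward of a self-aware agent can be approximated.
For a sophisticated agent with fixed bias $b$, no efficient method has a better constant ratio than offering $b$ times the cost of a cheapest path, unless ${\rm P}={\rm NP}$.
For a partially naive agent even an exponential ratio is unavoidable, however close $a$ is to $1$ or to $b$.
Penalty fees reverse this picture.
They turn an easy problem into an NP-hard one for naive agents~\cite{AK2}, but an NP-hard problem into an easy one for sophisticated agents.
Our reductions use costs of high precision, which is necessary for $a\ge b$ in view of the pseudo-polynomial algorithm.
We do not know whether the ratio of Theorem~\ref{th:pen} can be replaced by an absolute constant.

\begin{thebibliography}{11}

\bibitem{AK2}
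Susanne Albers and Dennis Kraft.
\newblock On the value of penalties in time-inconsistent planning.
\newblock arXiv:1702.01677, 2017.

\bibitem{AK3}
Susanne Albers and Dennis Kraft.
\newblock The price of uncertainty in present-biased planning.
\newblock arXiv:1708.07715, 2017.

\bibitem{AK}
Susanne Albers and Dennis Kraft.
\newblock Motivating time-inconsistent agents: A computational approach.
\newblock {\em Theory of Computing Systems}, 63(3):466--487, 2019.

\bibitem{BDIS}
Tatiana Belova, Yuriy Dementiev, Artur Ignatiev, and Danil Sagunov.
\newblock Structural approach to guiding a present-biased agent.
\newblock arXiv:2601.07763, 2026.

\bibitem{FS}
Fedor~V. Fomin and Torstein J.~F. Str{\o}mme.
\newblock Time-inconsistent planning: Simple motivation is hard to find.
\newblock In {\em Proceedings of the 34th AAAI Conference on Artificial Intelligence}, 2020.

\bibitem{KO}
Jon Kleinberg and Sigal Oren.
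\newblock Time-inconsistent planning: A computational problem in behavioral economics.
\newblock In {\em Proceedings of the 15th ACM Conference on Economics and Computation}, pages 547--564, 2014.

\bibitem{KOR}
Jon Kleinberg, Sigal Oren, and Manish Raghavan.
\newblock Planning problems for sophisticated agents with present bias.
\newblock In {\em Proceedings of the 17th ACM Conference on Economics and Computation}, pages 343--360, 2016.

\bibitem{KOR2}
Jon Kleinberg, Sigal Oren, and Manish Raghavan.
\newblock Planning with multiple biases.
\newblock In {\em Proceedings of the 18th ACM Conference on Economics and Computation}, 2017.

\bibitem{OR}
Ted O'Donoghue and Matthew Rabin.
\newblock Doing it now or later.
\newblock {\em The American Economic Review}, 89:103--124, 1999.

\bibitem{OR2}
Ted O'Donoghue and Matthew Rabin.
\newblock Choice and procrastination.
\newblock {\em The Quarterly Journal of Economics}, 116(1):121--160, 2001.

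\bibitem{TTWXX}
Pingzhong Tang, Yifeng Teng, Zihe Wang, Shenke Xiao, and Yichong Xu.
\newblock Computational issues in time-inconsistent planning.
\newblock In {\em Proceedings of the 31st AAAI Conference on Artificial Intelligence}, 2017.

\end{thebibliography}

\appendix

\section{Appendix}

\begin{proof}[Proof of Theorem~\ref{th:pen}]
We describe two solutions and return the one with the smaller reward.
To {\em block} an edge means to charge a fee greater than the reward.
Throughout the proof, $c$ and $d$ refer to the original costs, while forecasts and perceived costs include the fees.

The first solution confines the agent to one path, a device that for sophisticated agents goes back to~\cite{KOR}.
Define the {\em load} of a path as the maximum, over its edges $e$, of $a\,c(e)$ plus the cost of all later edges.
Appending an edge $e$ changes the load from $x$ to $\max\{x+c(e),a\,c(e)\}$.
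This is monotone in $x$, so dynamic programming finds a path $Q$ from $s$ to $t$ of minimum load $R$.
Suppose that $r$ is motivating under some cost configuration.
Then $s$ is alive because $a\le b$, and its forecast path has a load of at most $r$.
Thus $R\le\tilde r$.
Now block all edges outside $Q$ and offer the reward $(b/a)R$.
All nodes of $Q$ are alive, and no edge of $Q$ has a perceived cost above $(b/a)R$.
So this reward is motivating.

The second solution is {\sc MinMaxPathApprox} of Albers and Kraft~\cite{AK2}.
The analysis is theirs, combined with Proposition~\ref{prop:basic}(a).
Let $P$ be a path from $s$ to $t$ that minimizes the maximum of $b\,c(v,w)+d(w)$ over its edges, and let $\varrho$ be this maximum.
Under any cost configuration, $b\,c(v,w)+d(w)$ is a lower bound on the perceived cost of $(v,w)$.
Thus $\varrho\le\tilde r$.
We offer the reward $r=2a\varrho$, fix a tree $T$ of cheapest paths to $t$ and block all edges outside $P\cup T$.
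Each edge of $T\setminus P$ that starts on $P$ begins an {\em excursion}, which follows $T$ to the next node of $P$.
The fee for this first edge is the maximum edge cost of its excursion.
There are no other fees.

The excursions on a path in $T$ are edge-disjoint, so the fees at most double the cost of a cheapest path to $t$.
For an edge $(v,w)$ of $P$ we have $2a\,d(w)\le r$.
Proposition~\ref{prop:basic}(a) yields $\eta_r(v,w)\le b\,c(v,w)+2a\,d(w)\le r$, and the agent does not quit on $P$.
Suppose that she starts an excursion along $(v',w')$.
Then $w'$ is alive, and both her walk and the forecast path of $w'$ can only continue along the excursion.
For any later edge $(v,w)$ of the excursion, $f_r(w)\le f_r(w')$ and $c(v,w)$ is at most the fee of $(v',w')$.
Hence $\eta_r(v,w)\le\eta_r(v',w')\le r$.
She returns to $P$ and eventually reaches $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:input} (continued)]
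Given a $3$-SAT formula $\varphi$, let $a=b=15+|\varphi|$ and construct the graph $G_K$ of Theorem~\ref{th:main} for $K=18b$.
It has $O(b)$ nodes.
If $\varphi$ is satisfiable, $G_K$ has a motivating reward in $[1,2]$.
Otherwise, since $b\ge15$, each of its motivating rewards is at least
\[\frac{18b^2-1}{b^2+18b+1}>8 .\]

Rename the target of $G_K$ to $x_0$ and append nodes $x_1,\ldots,x_b$, where $x_b$ is the new target.
For $1\le j\le b$ there are two routes from $x_{j-1}$ to $x_j$.
The first is a direct edge of cost $1/b$.
The second is a {\em detour} that consists of a free edge followed by $k_j=\lceil b/(j+14)\rceil$ edges of cost $1/(2k_j)$ each.
The resulting graph has $n=O(b+\sum_jk_j)=O(b\log b)$ nodes.
As $b\le n$, we get $b=\Omega(n/\log n)$.

Let $S_j=r-f_r(x_j)$ be the slack of $x_j$, which is $-\infty$ if $x_j$ is dead.
All paths from $G_K$ to the new target pass through $x_0$.
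Therefore $r$ is motivating exactly if $x_0$ is alive and $S_0$ is a motivating reward of $G_K$.
The inner nodes of the $j$-th detour are all alive exactly if $S_j\ge T_j$, where
\[T_j=\frac{b}{2k_j}+\frac{k_j-1}{2k_j}.\]
In this case the forecast path of $x_{j-1}$ takes the detour, because its anticipated cost is $1/2+f_r(x_j)$ as opposed to $1+f_r(x_j)$ for the direct edge.
From $b/(j+14)\le k_j<b/15+1<b/6$ we obtain
\[3<T_j\le8+(j-1)/2 .\]

First assume that $\varphi$ is satisfiable.
Let $r'\in[1,2]$ be motivating for $G_K$ and set $r=r'+1$.
No slack exceeds $3$, so no detour is available.
By backward induction, $S_j=r'+j/b\ge1$ and every direct edge has an anticipated cost of at most $r$.
Hence $S_0=r'$, which shows that $r^*\le3$.

Next assume that $\varphi$ is unsatisfiable and $r\le8+b/2$.
We show by backward induction that $S_j\le8+j/2$.
This holds for $j=b$.
If $S_j\le8+(j-1)/2$, the claim for $j-1$ follows from $S_{j-1}\le S_j$.
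Otherwise $S_j\ge T_j$, the detour is selected, and $S_{j-1}=S_j-1/2\le8+(j-1)/2$.
We conclude that $S_0\le8$, so $r$ is not motivating.
Thus $r^*>b/2$, and the two cases differ by a factor greater than $b/6=\Omega(n/\log n)$.
\end{proof}

\end{document}
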